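\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pNE}{p^{NE}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{When Oblivious Learners Collude:\\ Lock-In with Three Sellers and a Sharp Ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can pricing algorithms that ignore one another, and never stop experimenting independently, charge supracompetitive prices forever? We study this question in the model of Wu and Zeevi, where each seller fits a monopoly demand curve to noisy data by least squares. The answer is yes. In every market with at least three sellers, the standard square-root exploration schedule can lock all prices and revenues strictly above their Nash levels. In a symmetric market with $N$ sellers there is a sharp ceiling, at conduct $(N-2)/(2N-2)$ on a scale where Nash is $0$ and the cartel is $1$. After a long independent warm-up at any price between Nash and the ceiling, the market locks in near that price with probability tending to one. Limits above the ceiling have probability zero, and so do supracompetitive limits in every duopoly, except possibly for abnormally slow convergence to finitely many explicit hypersurfaces. Finally, perturbations of size $(\log n)^{-a}$ exclude all non-Nash limits exactly when $a\le1$.
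\end{abstract}

\section{Introduction}

\subsection{Background}
Since the simulations of \citet{calvano}, a central question about algorithmic pricing has been whether independent learners can sustain prices above the competitive level. The question is most pressing for the simplest algorithm. A seller regresses its sales on its own prices, computes the best price for the fitted curve, and adds a small random perturbation so that it keeps learning. For a monopolist, cumulative exploration of order $\sqrt n$ over $n$ periods is enough to find the right price with near-optimal regret \citep{denboer,keskin}.

In a competitive market such a seller is \emph{oblivious}, because its regression omits the rivals' prices. If prices have moved together, it underestimates its own price sensitivity and charges more than a best response. We call an outcome \emph{collusive} when all prices and revenues exceed their Nash levels. No agreement or punishment is implied.

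\subsection{Motivation}
\paragraph{A continuum of candidate limits.}
Without noise or exploration, oblivious duopolists have a continuum of steady states \citep{cooper}. \citet{wz} add both ingredients and ask how they affect the limit points. They prove convergence to Nash when exploration is constant and strong enough. For decaying exploration they show that average prices converge when price variance is small, but the limit is not identified. Their simulations end at many points of the continuum.

\paragraph{Which limits survive exploration?}
Independent perturbations with infinite total variance wash out any correlation inherited from a finite history. A collusive limit therefore requires the sellers to produce fresh correlation forever, in the right proportion to their exploration, even as their prices converge. This suggests that collusive prices should be transient. We show that the algorithms can produce this correlation on their own, and that the stability of the mechanism depends on the number of sellers.

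\subsection{Contributions}
\begin{enumerate}
\item In every market with $N\ge3$ sellers, however asymmetric, oblivious learning can converge to a collusive outcome (Theorem~\ref{thm:lockin}). In symmetric markets this happens with probability tending to one after an independent warm-up (Theorem~\ref{thm:warm}).
\item We identify a sharp ceiling on these limits (Theorem~\ref{thm:ceiling}). In a duopoly the ceiling is the Nash price (Corollary~\ref{cor:duo}). Both statements leave open slow convergence to an explicit set of codimension one.
\item We locate the decay rate of exploration at which lock-in disappears. A seller with perturbations of size $1/\log n$ best responds whenever its estimates converge, whatever its rivals do (Theorem~\ref{thm:slow}). No higher power of $1/\log n$ has this property.
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
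\hline
perturbation size $\nu_n$ & $N=2$ & $N\ge3$\\ \hline
$\sum_n\nu_n/n=\infty$ & only Nash & only Nash\\
$\sum_n\nu_n/n<\infty$ & sub-Nash limits occur & collusive limits occur\\
$\nu_n=n^{-1/4}$ & ceiling at Nash & ceiling at conduct $\frac{N-2}{2N-2}$ if symmetric\\ \hline
\end{tabular}
\caption{Limit prices of an all-oblivious market under the schedules \eqref{eq:schedule}. The ceilings are subject to the exceptions in Theorem~\ref{thm:ceiling} and Corollary~\ref{cor:duo}.}
\end{table}

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:lockin} establishes lock-in, Section~\ref{sec:limits} shows what restrains it, and Section~\ref{sec:disc} concludes. All proofs are in the appendix.

\section{Literature Review}\label{sec:lit}
\paragraph{Algorithmic collusion.}
\citet{hansen} and \citet{banchio} trace high prices to endogenous correlation between bandit or reinforcement learners. \citet{cho} study duopolists who discount old data and estimate each other's reactions. Their prices make recurrent excursions toward the cartel level and then return to Nash. The collusive prices found here are permanent.

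\paragraph{Oblivious learning.}
The multiplicity of steady states goes back to \citet{kirman} and \citet{cooper}. Apart from \citet{wz}, the closest work is \citet{baek}. They show in a fluid limit that common price movements create correlation and lead to supracompetitive prices, up to the monopoly level and already with two sellers. That channel is theirs. Their sellers stop exploring after an initial phase, whereas ours explore forever, and we analyze the stochastic process over the infinite horizon. For sellers who keep exploring and fit local demand on fresh batches, \citet{light} find that independent experiments lead to Nash, while correlated ones lead to conjectural-variations equilibria. To our knowledge, neither lock-in of least-squares sellers under continuing independent exploration nor its dependence on $N$ has been established before.

\paragraph{Incomplete learning and stochastic approximation.}
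Greedy least squares can fail even for a single decision maker \citep{lai}. Our main coordinate is the distance to a moving \emph{uninformative price}, a notion familiar from \citet{broder}. We use the limit-set theory of \citet{benaim}. The principle that noise excludes unstable limits is that of \citet{pemantle}; our noise is not square summable, so we give a direct argument. The rescaling step in the proof of Theorem~\ref{thm:ceiling} adapts the method of \citet{pqs} for deriving a priori bounds from Liouville theorems.

\section{Model}\label{sec:model}
We use the model of \citet{wz}.

\subsection{Demand Model}
In period $n$, seller $i\in[N]$ posts a price $p_{n,i}$ in a compact interval $\mathcal P\subset(0,\infty)$ and observes
\[
d_{n,i}=D_i(p_n)+\eps_{n,i},\qquad D_i(p)=\alpha_i+\beta_ip_i+(Gp)_i .
\]
The matrix $G=(\gamma_{ij})$ has zero diagonal and positive off-diagonal entries. Its row sums satisfy $\gamma_i\triangleq\sum_j\gamma_{ij}<-\beta_i$. We assume $\alpha_i>0$ and $D_i\ge\underline D>0$ on $\mathcal P^N$. The shocks are i.i.d.\ and bounded, with mean zero and positive variance.

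\subsection{Learning and Pricing Dynamics}
The first $n_0\ge2$ periods are a warm-up in which each seller posts at least two distinct prices. After each period $n\ge n_0$, seller $i$ regresses its own past demands on its own past prices, obtaining an intercept and slope $\tilde\theta_{n,i}$. It projects this estimate onto a compact convex set $\Theta_i$ of lines with negative slope. It then posts the revenue-maximizing price of the projected line plus a perturbation $z_{n+1,i}=\nu_n\zeta_{n+1,i}$. The interval $\mathcal P$ is assumed to contain all such prices.

The $\zeta_{n,i}$ are bounded, i.i.d.\ over time, and independent across sellers and of the shocks. They have mean zero and variance $c_i>0$. We consider the schedules
\begin{equation}\label{eq:schedule}
\nu_n^2=n^{-\eta}(\log n)^{-\lambda},\qquad 0\le\eta<2/3,\quad\lambda\ge0,\quad(\eta,\lambda)\ne(0,0),
\end{equation}
with $\nu_0=\nu_1=\nu_2$. The \emph{square-root schedule} is $\nu_n^2=n^{-1/2}$. A \emph{warm-up at $q$} means $p_k=q+z_k$ for $k\le n_0$; we ignore the event, of vanishing probability, that some seller's warm-up prices all coincide.

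Write $m_n$, $\bar d_n$ and $\bar\eps_n$ for the running means of prices, demands and shocks. The cumulative price variance is $J_{n,i}=\sum_{k\le n}(p_{k,i}-m_{n,i})^2$.

\subsection{Solution Concepts}
The best response is $\BR_i(p)=(\alpha_i+(Gp)_i)/(2|\beta_i|)$, and the Nash equilibrium $\pNE$ is its fixed point. For a price vector $q$, let $\theta_i(q)=(2D_i(q),-D_i(q)/q_i)$. This is the only line through $(q_i,D_i(q))$ for which $q_i$ is optimal. We call $q$ \emph{admissible} if $\theta_i(q)\in\mathrm{int}\,\Theta_i$ for all $i$, and assume that $\pNE$ is admissible. The \emph{slope bias} and \emph{conduct} at $q$ are
\[
s_i(q)=|\beta_i|-D_i(q)/q_i,\qquad r_i(q)=s_i(q)/\gamma_i .
\]
We write $S=\diag(s)$ for any bias vector $s$. With $s=s(q)$,
\begin{equation}\label{eq:qs}
(2\,\diag|\beta|-G)(q-\pNE)=Sq ,
\end{equation}
and the matrix on the left has an entrywise positive inverse.

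A market is \emph{symmetric} if all sellers share $\alpha,\beta,c$ and $\gamma_{ij}=\gamma/(N-1)$ for $i\ne j$. The common price with conduct $r$ is then
\[
q(r)=\frac{\alpha}{2|\beta|-\gamma(1+r)} .
\]
Thus $q(0)$ is the Nash price and $q(1)$ is the cartel price.

\begin{definition}[\textbf{Settling}]
Seller $i$ \emph{settles} if $\tilde\theta_{n,i}$ converges to a point of $\mathrm{int}\,\Theta_i$. The market \emph{settles at $q$} if all sellers settle and $p_n\to q$.
\end{definition}

\subsection{Performance Metric}
If the market settles at $q$, then almost surely $\tilde\theta_{n,i}\to\theta_i(q)$ and seller $i$'s average revenue tends to $\Pi_i(q)=q_iD_i(q)$. The limit is \emph{collusive} if $q_i>\pNE_i$ and $\Pi_i(q)>\Pi_i(\pNE)$ for all $i$. In a symmetric market, the price $q(r)$ captures the fraction
\begin{equation}\label{eq:sc}
1-\left(\frac{(1-r)(2|\beta|-\gamma)}{2|\beta|-\gamma(1+r)}\right)^2
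\end{equation}
of the revenue gap between Nash and the cartel.

\section{Collusive Lock-In}\label{sec:lockin}

\subsection{A Self-Sustaining Drift}
We first describe the mechanism informally. Suppose that prices approach $q$ while seller $i$'s greedy price stays about $u_i\nu_n$ away from its running mean. New data then add own-price variance $\nu_n^2(u_i^2+c_i)$, and covariance $\nu_n^2u_i(Gu)_i$ with the omitted term. They confirm the bias $s=s(q)$ exactly when
\begin{equation}\label{eq:f}
f_i(u;s)\triangleq u_i(Gu)_i-s_i(u_i^2+c_i)=0,\qquad i\in[N].
\end{equation}
A common drift as small as the perturbations therefore keeps the bias alive. It moves prices by a total of order $\sum_n\nu_n/n$, so it is compatible with convergence when this sum is finite.

We show in Appendix~\ref{app:rec} that least squares adjusts $u_i$ in the direction of $f_i$. In a symmetric market, \eqref{eq:f} has the downward solution $u^*=-\sqrt{cr/(1-r)}\,\one$. The Jacobian of $f$ there is a negative multiple of
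\begin{equation}\label{eq:M}
\mathcal M=\big(N-2-2(N-1)r\big)\,\Id+\one\one^\top .
\end{equation}
So the drift is linearly stable exactly when
\[
r<r_N\triangleq\frac{N-2}{2(N-1)} .
\]
Two effects compete. At low conduct, a seller that cuts faster than the others becomes more correlated with them, infers less elastic demand, and slows down. Its rivals also slow down, which weakens the correlation and encourages the cut. The second effect is divided among $N-1$ rivals, and in a duopoly it always prevails.

\subsection{Lock-In in Every Market}
The first result allows arbitrary demand parameters and arbitrary $c_1,\dots,c_N$. Fix deterministic warm-up prices, and suppose that the support of the shocks contains an interval $[-\eps_0,\eps_0]$ with
\begin{equation}\tag{Support}\label{eq:support}
\eps_0>\max_{k\le n_0}\|G(p_k-\pNE)\|_\infty,\qquad \eps_0>\sup_k\operatorname{ess\,sup}\|Gz_k\|_\infty .
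\end{equation}
This holds for every warm-up if the shocks are wide enough. It holds for any given $\eps_0>0$ if the sellers start near Nash and use small perturbations. The proof of the theorem is in Appendix~\ref{pf:lockin}.

\begin{theorem}[\textbf{Lock-in}]\label{thm:lockin}
Suppose that $\sum_n\nu_n/n<\infty$ and \eqref{eq:support} holds.
\begin{enumerate}[label=(\roman*)]
\item If $N\ge3$, then with positive probability the market settles at a collusive limit.
\item If $N=2$, then with positive probability it settles with both prices strictly below Nash.
\end{enumerate}
On the paths constructed, $J_{n,i}\asymp n\nu_n^2$ for every $i$.
\end{theorem}

\subsection{Lock-In with High Probability}
Lock-in need not be a rare event. The next theorem starts from independent warm-up prices and does not use \eqref{eq:support}. Its proof is in Appendix~\ref{pf:warm}.

\begin{theorem}[\textbf{Lock-in after an independent warm-up}]\label{thm:warm}
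Consider a symmetric market with $N\ge3$ under the square-root schedule. Let $0<r<r_N$ and $q=q(r)$. Suppose that each $\mathrm{int}\,\Theta_i$ contains the two lines through $(q,D_i(q\one))$ with slopes $\beta$ and $\beta+\gamma r$. Then for every $\delta>0$, after a warm-up at $q\one$,
\[
\mathbb P\big(\text{the market settles within $\delta$ of }q\one\big)\longrightarrow1\qquad\text{as }n_0\to\infty .
\]
\end{theorem}

\paragraph{Discussion.}
At the end of the warm-up each seller has a nearly correct slope estimate and cuts its price to a best response. The cuts are simultaneous, so they raise sales less than predicted. Each seller concludes that demand is less elastic than it thought, and moves back toward $q$. The remainder of the cut becomes the drift $u^*$.

For $\beta=-1$ and $\gamma=0.4$, the fraction \eqref{eq:sc} at $r_N$ is $36\%$ with three sellers and tends to about $67\%$ as $N\to\infty$.

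\section{What Restrains Collusion}\label{sec:limits}

\subsection{A Sharp Ceiling}
Suppose that each seller is affected equally by all of its rivals, so that $\gamma_{ij}=\gamma_i/(N-1)$ for $j\ne i$. This covers every duopoly and every symmetric market. When all conducts at $q$ are positive, set
\[
a_i=1+(N-1)\,r_i(q),\qquad \mu(P)=\sum_{i\in P}\frac1{a_i}\quad\text{for }P\subseteq[N].
\]
Call $q$ \emph{resonant} if $\mu(P)=1$ for some $P$. The resonant prices lie on finitely many hypersurfaces. The following theorem is proved in Appendix~\ref{pf:ceiling}.

\begin{theorem}[\textbf{Ceiling}]\label{thm:ceiling}
Suppose that $\gamma_{ij}=\gamma_i/(N-1)$ for $j\neq i$ and that the sellers use the square-root schedule, after any warm-up. Almost surely, if the market settles at a point $q$ with all $r_i(q)>0$, then
\begin{equation}\label{eq:ceiling}
\sum_{i=1}^N\frac1{1+(N-1)\,r_i(q)}\ \ge\ 2,
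\end{equation}
unless $q$ is resonant and $\limsup_n n^{1/4}|p_n-q|=\infty$.
\end{theorem}

\paragraph{Sharpness.}
At symmetric prices, \eqref{eq:ceiling} reads $r\le r_N$. The probability in Theorem~\ref{thm:warm} thus tends to one for $0<r<r_N$. If $r>r_N$ and $(N-1)r$ is not an integer, it equals zero for small $\delta$ and every $n_0$. The bound is also sharp at asymmetric prices: every admissible $q$ with positive conducts that satisfies \eqref{eq:ceiling} strictly is stable for suitable $c_1,\dots,c_N$ (Appendix~\ref{app:trap}).

\subsection{Duopoly}
For $N=2$, inequality \eqref{eq:ceiling} cannot hold. This gives the following result, proved in Appendix~\ref{pf:duo}.

\begin{corollary}[\textbf{Duopoly}]\label{cor:duo}
Consider any duopoly under the square-root schedule. Almost surely, if the market settles at $q$, then $q\le\pNE$ coordinatewise, unless both $r_1(q)r_2(q)\in\{0,1\}$ and $\limsup_n n^{-2/3}(J_{n,1}+J_{n,2})>0$.
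\end{corollary}

The supracompetitive part of the continuum of \citet{cooper} has interior $\{r_1,r_2>0,\ r_1r_2<1\}$. Exploration removes this entire region, while some sub-Nash points survive by Theorem~\ref{thm:lockin}(ii). The boundary could only be approached with far more price variance than the $\sqrt n$ that the sellers aim for.

\subsection{The Exploration Threshold}
Within \eqref{eq:schedule}, the sum $\sum_n\nu_n/n$ diverges exactly when $\eta=0$ and $\lambda\le2$. In that case a seller can protect itself unilaterally. The proof is in Appendix~\ref{pf:slow}.

\begin{theorem}[\textbf{Slowly decaying exploration}]\label{thm:slow}
Let $\nu_n^2=(\log n)^{-\lambda}$ with $0<\lambda\le2$.
\begin{enumerate}[label=(\roman*)]
\item Let seller $i$ use this schedule. Its rivals may price in $\mathcal P$ in any way, provided that $(z_{n,i},\eps_{n,i})$ is independent of the past and of their period-$n$ prices. Almost surely, if seller $i$ settles, then its estimated slope tends to $\beta_i$ and $p_{n,i}-\BR_i(m_n)\to0$.
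\item If all sellers use this schedule, then almost surely the market can settle only at $\pNE$. After a warm-up at $\pNE$, it does so with probability tending to one as $n_0\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion.}
Under \eqref{eq:support}, Theorems~\ref{thm:lockin} and~\ref{thm:slow} show that non-Nash limits have positive probability if and only if $\sum_n\nu_n/n<\infty$. This holds in every market, with no small-gain condition.

\citet{wz} argue that fear of being out-explored drives oblivious sellers to constant exploration, and hence to a permanent revenue loss. On paths where the seller settles, part (i) gives the same protection at no long-run cost.

\section{Discussion}\label{sec:disc}
\paragraph{Summary.}
Independent experimentation at the monopolist's rate does not guarantee competitive prices. With three or more sellers, a small common drift can sustain collusive prices forever, and the sustainable conduct increases with the number of sellers. Duopoly is a poor guide to this behavior, because there the drift is unstable.

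\paragraph{Limitations and future directions.}
Theorem~\ref{thm:ceiling}, Corollary~\ref{cor:duo} and Theorem~\ref{thm:slow}(i) classify limits. They do not assert that the market always settles. We have not excluded slow convergence to the exceptional hypersurfaces, which contain the symmetric cartel price, although we expect it to have probability zero. The lock-in results allow different exploration constants but assume a common decay rate. Schedules with $\eta\ge2/3$, the ceiling for general $G$, and the strategic choice of schedule remain open.

\begin{thebibliography}{99}\small
\bibitem[Baek et al.(2026)]{baek} Baek, J., Farias, V.~F. and Wu, F. (2026). Misspecified estimate-then-optimize leads to supra-competitive prices. arXiv:2605.16064.
\bibitem[Banchio and Mantegazza(2022)]{banchio} Banchio, M. and Mantegazza, G. (2022). Artificial intelligence and spontaneous collusion. Working paper.
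\bibitem[Bena\"im(1999)]{benaim} Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, 1--68.
\bibitem[Broder and Rusmevichientong(2012)]{broder} Broder, J. and Rusmevichientong, P. (2012). Dynamic pricing under a general parametric choice model. \emph{Oper. Res.} 60, 965--980.
\bibitem[Calvano et al.(2020)]{calvano} Calvano, E., Calzolari, G., Denicol\`o, V. and Pastorello, S. (2020). Artificial intelligence, algorithmic pricing, and collusion. \emph{Amer. Econ. Rev.} 110, 3267--3297.
\bibitem[Cho and Williams(2024)]{cho} Cho, I.-K. and Williams, N. (2024). Collusive outcomes without collusion. arXiv:2403.07177.
\bibitem[Cooper et al.(2015)]{cooper} Cooper, W.~L., Homem-de-Mello, T. and Kleywegt, A.~J. (2015). Learning and pricing with models that do not explicitly incorporate competition. \emph{Oper. Res.} 63, 86--103.
\bibitem[den Boer and Zwart(2014)]{denboer} den Boer, A.~V. and Zwart, B. (2014). Simultaneously learning and optimizing using controlled variance pricing. \emph{Management Sci.} 60, 770--783.
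\bibitem[Dubins and Freedman(1965)]{df} Dubins, L.~E. and Freedman, D.~A. (1965). A sharper form of the Borel--Cantelli lemma and the strong law. \emph{Ann. Math. Statist.} 36, 800--807.
\bibitem[Durrett(2019)]{durrett} Durrett, R. (2019). \emph{Probability: Theory and Examples}, 5th ed. Cambridge University Press.
\bibitem[Hansen et al.(2021)]{hansen} Hansen, K.~T., Misra, K. and Pai, M.~M. (2021). Algorithmic collusion: Supra-competitive prices via independent algorithms. \emph{Marketing Sci.} 40, 1--12.
\bibitem[Keskin and Zeevi(2014)]{keskin} Keskin, N.~B. and Zeevi, A. (2014). Dynamic pricing with an unknown demand model: Asymptotically optimal semi-myopic policies. \emph{Oper. Res.} 62, 1142--1167.
\bibitem[Kirman(1975)]{kirman} Kirman, A.~P. (1975). Learning by firms about demand conditions. In \emph{Adaptive Economic Models}. Academic Press.
\bibitem[Lai and Robbins(1982)]{lai} Lai, T.~L. and Robbins, H. (1982). Iterated least squares in multiperiod control. \emph{Adv. Appl. Math.} 3, 50--73.
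\bibitem[Light and Wang(2026)]{light} Light, B. and Wang, W. (2026). Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.
\bibitem[Pemantle(1990)]{pemantle} Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18, 698--712.
\bibitem[Pol\'a\v{c}ik et al.(2007)]{pqs} Pol\'a\v{c}ik, P., Quittner, P. and Souplet, P. (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. \emph{Duke Math. J.} 139, 555--579.
\bibitem[Wu and Zeevi(2026)]{wz} Wu, Y. and Zeevi, A. (2026). Oblivious learning and collusive pricing. arXiv:2606.05363.
\end{thebibliography}

\appendix

\section{Additional Details}
Throughout, $\Delta y_n=y_{n+1}-y_n$, and $\E_n$ is expectation given the history through period $n$. The constant $C$ may change from line to line. We drop the indices $n$ and $i$ when they are clear. Standard probabilistic tools are collected in Appendix~\ref{app:tech}.

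\subsection{The One-Step Recursion}\label{app:rec}
Write a seller's unprojected line at time $n$ as $p\mapsto\bar d-b(p-m)$. Its current slope bias is $s_n=|\beta|-b$. Call time $n$ \emph{regular} for the seller if $\tilde\theta_n\in\Theta$, $\bar d\ge\underline D/2$, and $J$ exceeds a large fixed constant. At such times $b\asymp1$, and we define
\[
g=\frac m2+\frac{\bar d}{2b},\qquad \pi=\frac{\sum_{k\le n}p_kd_k}{\sum_{k\le n}d_k},\qquad x=g-\pi,\qquad v=m-\pi=\frac{bJ}{n\bar d}.
\]
Here $g$ is the greedy price and $\pi$ is the sales-weighted average price. Set also
\[
\chi=\frac{\bar d}{2b^2},\qquad \kappa=\frac{\chi}{J}=\frac1{2bnv}.
\]
The proof of the next lemma shows that an observation made at price $\pi$ leaves $g$ unchanged. This is why $x$ is the natural coordinate.

\begin{lemma}[One-step recursion]\label{lem:rec}
At a regular time, let $(p,d)$ be the next observation. Put $\xi=p-\pi=x+z_{n+1}$ and $e=d-\bar d+b(p-m)$. Then
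\begin{gather}
\Delta m=\frac{\xi-v}{n+1},\qquad \Delta J=\frac n{n+1}(\xi-v)^2,\qquad \Delta\pi=\frac{\xi d}{n\bar d+d},\label{eq:basic}\\
\Delta b=-\frac{(\xi-v)e}{J}+O(J^{-2}),\qquad
\Delta x=\kappa\,\xi\left[e-\frac{2bvd}{\bar d}+O(J^{-1})\right].\label{eq:dx}
\end{gather}
The estimate $\tilde\theta$ changes by $O(1/J)$. For seller $i$,
\begin{equation}\label{eq:e}
e_i=\big(G(p_{n+1}-m_n)\big)_i-s_{n,i}(p_{n+1,i}-m_{n,i})+\eps_{n+1,i}-\bar\eps_{n,i}.
\end{equation}
\end{lemma}
\begin{proof}
Equations \eqref{eq:basic} and \eqref{eq:e} follow from the definitions. Let $h=1/n+(p-m)^2/J$, which is $O(1/J)$. By the Sherman--Morrison formula, the new observation raises the fitted value at any price $t$ by
\[
\frac{e}{1+h}\left(\frac1n+\frac{(p-m)(t-m)}J\right).
\]
This gives the claims about $\tilde\theta$ and $b$. The old line vanishes at $t=2g$, where $t-m=J/(nv)$. The new line therefore has value $e\xi/(nv(1+h))$ there, so
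\[
\Delta g=\frac{\xi e}{2(b+\Delta b)nv(1+h)}=\kappa\xi\,[e+O(1/J)].
\]
Subtracting $\Delta\pi=\kappa\xi\,[2bvd/\bar d+O(1/n)]$ completes the proof.
\end{proof}

If time $n$ is regular for all sellers, the lemma gives $|\Delta x_i|\le C(|x_i|+\nu_n)/J_i$ and
\begin{equation}\label{eq:drift}
\E_n\Delta x_i=\kappa_i\Big[x_i(Gx)_i-s_{n,i}(x_i^2+c_i\nu_n^2)+O\big((|x_i|+\nu_n)(|v|+|\bar\eps|+J_i^{-1})\big)\Big].
\end{equation}
Define
\[
\Lambda_n=\sum_{k<n}\nu_k^2\asymp n\nu_n^2,\qquad \tau_n=\frac{\nu_n}{\Lambda_n},\qquad u_n=\frac{x_n}{\nu_n},\qquad I_{n,i}=\frac{J_{n,i}}{\Lambda_n}.
\]
Suppose in addition that $u_n=O(1)$ and $I_{n,i}\asymp1$ for all $i$. Then $v=O(\nu_n^2)$, and $b=\bar d/(2g-m)$ gives $s_n=s(m_n)+O(\nu_n+|\bar\eps_n|)$. Since $\nu_n/\nu_{n+1}=1+O(1/n)$ and $1/n\asymp\tau_n\nu_n$, we obtain
\begin{gather}
\E_n\Delta u_i=\tau_n\frac{\chi_{n,i}}{I_{n,i}}\left[f_i\big(u_n;s(m_n)\big)+O\Big(\nu_n+\frac{|\bar\eps_n|}{\nu_n}+\frac1{n\nu_n^3}\Big)\right],\label{eq:u}\\
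|\Delta u|\le C/\Lambda_n,\qquad|\Delta I|\le C/n,\qquad|\Delta m|\le C\nu_n/n.\label{eq:steps}
\end{gather}

Finally, Lemma~\ref{lem:mart} gives, almost surely,
\begin{equation}\label{eq:as}
\liminf_n I_{n,i}\ge c_i,\qquad \bar\eps_n=O(n^{-1/2}\log n).
\end{equation}
Hence, if a seller settles, all late times are regular for it, $J_n=o(n)$, and $x_n,v_n\to0$.

\subsection{A Criterion for Lock-In}\label{app:trap}
Call $(q,u^*)$ a \emph{stable pair} if $q$ is admissible, $f(u^*;s(q))=0$, and $\Omega A+A^\top\Omega\prec0$ for some positive diagonal matrix $\Omega$. Here
\[
A=\diag(Gu^*-2Su^*)+\diag(u^*)\,G
\]
is the Jacobian of $f(\cdot\,;s(q))$ at $u^*$. The following result is proved in Appendix~\ref{pf:trap}.

\begin{proposition}[Trapping]\label{prop:trap}
Let $\sum_n\nu_n/n<\infty$ and let $(q,u^*)$ be a stable pair. Consider a sequence of histories with lengths $n_1\to\infty$, each ending at a time regular for all sellers, along which
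\begin{equation}\label{eq:entry}
m_{n_1}\to q,\qquad u_{n_1}\to u^*,\qquad\bar\eps_{n_1}=o(\nu_{n_1}),\qquad I_{n_1,i}\asymp1 .
\end{equation}
Conditionally on these histories, with probability tending to one the market settles at $q+o(1)$, and $u_n=O(1)$ and $I_{n,i}\asymp1$ for all $n\ge n_1$.
\end{proposition}

\paragraph{Sharpness of the ceiling.}
Suppose that $\gamma_{ij}=\gamma_i/(N-1)$ and all $r_i(q)>0$. Put $U=\sum_ju_j$ and $\sigma_i=(a_i-1)c_i$. Then
\begin{equation}\label{eq:Phi}
f_i=\frac{\gamma_i}{N-1}\big(u_iU-a_iu_i^2-\sigma_i\big)=\frac{\gamma_i}{N-1}\,u_i\,\partial_i\Phi,\qquad
\Phi=\frac{U^2}2-\sum_i\Big(\frac{a_iu_i^2}2+\sigma_i\log|u_i|\Big).
\end{equation}
At a zero of $f$, the Hessian of $\Phi$ and the Jacobian of $f$ are
\begin{equation}\label{eq:H}
\mathcal H=\one\one^\top+\diag(U/u_i-2a_i),\qquad A=\diag\big(\gamma_iu_i/(N-1)\big)\,\mathcal H .
\end{equation}
Let $q$ be admissible with $\mu\triangleq\mu([N])>2$. For any $t>0$, take $u_i^*=-t/a_i$ and $c_i=t^2(\mu-1)/(a_i(a_i-1))$. Then $f(u^*)=0$ and $\mathcal H=\one\one^\top+(\mu-2)\diag(a)\succ0$. So $(q,u^*)$ is a stable pair, with $\Omega=\diag(a_i/\gamma_i)$.

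\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:trap}}\label{pf:trap}
All $o(1)$ terms are uniform in $n\ge n_1$ as $n_1\to\infty$.

\paragraph{Step 1: the slow variables.}
By Azuma's inequality and a union bound, with probability tending to one we have, for all $n\ge n_1$,
\[
|\bar\eps_n|\le\frac{n_1}n|\bar\eps_{n_1}|+n^{-2/5}=o(\nu_n).
\]
Consider the process as long as times are regular, $|u_n-u^*|\le1$ and $|v_n|\le\nu_n$. Then $\Delta J_i\le C\nu_n^2$. So $I_{n,i}$ stays bounded and $v_n=O(\nu_n^2)$. Also $\E_n\Delta J_i\ge c_i\nu_n^2/2$. With probability tending to one, the martingale part of $J_i$ is at most $\sqrt{\Lambda_n}\log n$ at all such times, again by Azuma's inequality. So $I_{n,i}$ also stays bounded away from zero.

By \eqref{eq:steps} and the summability of $\nu_n/n$, we have $m_n=q+o(1)$. Since $g-m=o(1)$ and $\bar\eps=o(1)$, the estimates are $\theta_i(q)+o(1)$, and the next time is again regular. Outside an event of probability $o(1)$, all these bounds therefore persist until $|u_n-u^*|>1$. We stop the process if any of them fails.

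\paragraph{Step 2: the drift stays near $u^*$.}
Let $\chi_i=q_i^2/(2D_i(q))$, so that $\chi_{n,i}=\chi_i+o(1)$. Set
\[
V_n=\sum_i\Omega_{ii}\,\frac{I_{n,i}}{\chi_i}\,(u_{n,i}-u_i^*)^2 .
\]
Both $1/n$ and $\Lambda_n^{-2}$ are $o(\tau_n)$, the latter because $\eta<2/3$. Hence \eqref{eq:u} and \eqref{eq:steps} give
\[
\E_n\Delta V_n=2\tau_n(u_n-u^*)^\top\Omega f(u_n;s(q))+o(\tau_n),\qquad|\Delta V_n|\le C/\Lambda_n .
\]
Fix $\delta>0$ so small that $V_n\le4\delta$ implies $|u_n-u^*|<1$. Decreasing $\delta$ if necessary, stability gives $\E_n\Delta V_n\le-\tau_n/C$ whenever $\delta\le V_n\le3\delta$.

Choose $\rho>0$ with $\tau_k\Lambda_k^2\ge k^{2\rho}$ for large $k$. By Hoeffding's lemma, $(\exp(n^\rho V_k))_{k\ge n}$ is a supermartingale while $V_k\in[\delta,3\delta]$. Starting from $V_n\in[\delta,2\delta]$, the probability of leaving this interval at the top is thus at most $e^{-\delta n^\rho}$. Since $V_{n_1}\to0$ and the steps are small, $V$ ever exceeds $3\delta$ with probability at most $\sum_{n\ge n_1}e^{-\delta n^\rho}=o(1)$.

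On the remaining event, $\sum_n|\Delta m_n|<\infty$ and $g_n-m_n\to0$. So the market settles at $\lim_nm_n=q+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:lockin}}\label{pf:lockin}
\paragraph{Step 1: stable pairs.}
Given $u^*$, put $s_i=u_i^*(Gu^*)_i/((u_i^*)^2+c_i)$, so that $f(u^*;s)=0$. If $s$ is small, \eqref{eq:qs} defines an admissible $q$ near $\pNE$ with $s(q)=s$.

Let $N\ge3$ and take $u^*=-t\one$ with $t>0$ small. Then $s_i\asymp t^2$ and $q_i-\pNE_i\asymp t^2$ are positive. By the Nash first-order condition,
\[
\Pi_i(q)-\Pi_i(\pNE)=\pNE_i\big(G(q-\pNE)\big)_i+O(t^4)>0 .
\]
So all prices near $q$ are collusive. The Jacobian is $A=-t(\diag(\gamma_i)+G)+O(t^3)$. Let $\omega>0$ be the stationary law of the Markov chain with jump rates $\gamma_{ij}$, so that $\omega_j\gamma_j=\sum_i\omega_i\gamma_{ij}$. With $\Omega=\diag(\omega)$,
\[
y^\top\Omega\,(\diag(\gamma_i)+G)\,y=\frac12\sum_{i\ne j}\omega_i\gamma_{ij}(y_i+y_j)^2 .
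\]
This form is positive definite because $N\ge3$. The pair is therefore stable for small $t$.

Let $N=2$ and take $u^*=(t,-M)$ with $M>\sqrt{c_2}$ fixed and $t>0$ small. Then $s_1$ and $s_2$ are small and negative, so $q<\pNE$ in both coordinates. Both diagonal entries $A_{ii}=s_i(c_i-(u_i^*)^2)/u_i^*$ are negative, and $A_{12}>0>A_{21}$. Choosing $\Omega$ with $\Omega_{11}A_{12}+\Omega_{22}A_{21}=0$ shows that the pair is stable.

\paragraph{Step 2: reaching the trap.}
Fix $t$ small, and write $S=\diag(s(q))$. Fix a realization of the perturbations, within their supports, such that $n^{-1}\sum_{k\le n}z_k=o(\nu_n)$ and $\sum_{k\le n}z_{k,i}^2\sim c_i\Lambda_n$. Almost every realization qualifies. Let the shocks be $\eps_k=(S-G)(p_k-q)$. Then
\[
d_{k,i}=D_i(q)+(\beta_i+s_i)(p_{k,i}-q_i),
\]
so all of seller $i$'s data lie on the line $\theta_i(q)$. Hence $p_k=q+z_k$ after the warm-up. By \eqref{eq:support}, these shocks lie in $[-\eps_0,\eps_0]$ when $t$ is small. Along this path,
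\[
m_n\to q,\qquad u_n\to0,\qquad\bar\eps_n=(S-G)(m_n-q)=o(\nu_n),\qquad I_{n,i}\to c_i .
\]
A finite history depends continuously on the shocks and perturbations. So for each $n$, the state at time $n$ is arbitrarily close to this one with positive probability.

In each of the next $\lceil C_1\Lambda_n\rceil$ periods $k$, require for every seller that $|\xi_i|\ge\sqrt{c_i}\,\nu_k$, that $|\eps_i|\ge\eps_0/2$, and that $\xi_i\eps_i(u_i^*-u_i)\ge0$. This has positive conditional probability, because $\E_k\xi_i^2\ge c_i\nu_k^2$. The phase lasts $O(n\nu_n^2)=o(n)$ periods. During it, $m$ and $I$ change by $o(1)$, and $\bar\eps$ changes by $O(\nu_n^2)$.

By \eqref{eq:dx} and \eqref{eq:e}, $\Delta x_i=\kappa_i\xi_i(\eps_i+o(1))$ during this phase. So $u_i$ steps toward $u_i^*$ by an amount of order $1/\Lambda_n$ each period. For a large constant $C_1$, the phase ends with $u=u^*+O(1/\Lambda_n)$. The resulting histories satisfy \eqref{eq:entry} as $n\to\infty$, and Proposition~\ref{prop:trap} completes the proof. \qed

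\subsection{Proof of Theorem~\ref{thm:warm}}\label{pf:warm}
Let $u^*=-\sqrt{cr/(1-r)}\,\one$. Since $r<r_N$, the matrix $\mathcal M$ in \eqref{eq:M} is positive definite, so $(q\one,u^*)$ is a stable pair. It suffices to show that \eqref{eq:entry} holds in probability at some deterministic time $n_1$.

Write $\nu=n_0^{-1/4}$, $\Lambda=\Lambda_{n_0}\asymp\nu^{-2}$ and $D=D_i(q\one)$. In this proof $I_n=J_n/\Lambda$, and $\tilde O$ hides powers of $\log n_0$. Define
\[
\hat s(y)=|\beta|-\frac D{q+2y},\qquad F_i(x,I)=\frac{(q+2x_i)^2}{2DI_i}\Big[x_i(Gx)_i-\hat s(x_i)(x_i^2+c\nu^2)\Big].
\]
Let $\bar w=q-\BR_i(q\one)>0$. On $[-\bar w,0]$, the function $\hat s$ increases from $0$ to $\gamma r$.

\paragraph{Step 1: a reference path.}
Define $x_n^0=-w_n\one$ and $I^0_n\one$ by
\[
\Lambda\,\Delta x^0=F(x^0,I^0\one),\qquad\Lambda\,\Delta I^0=w^2+c\nu^2,\qquad w_{n_0}=\bar w,\quad I^0_{n_0}=c .
\]
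The bracket in $F$ equals $H(w)=\gamma w^2-\hat s(-w)(w^2+c\nu^2)$. We have $H(0)<0<H(\bar w)$ and $H'(w)\asymp w+\nu^2$. So $H$ has a unique root $w^*\sim\nu\sqrt{cr/(1-r)}$, and
\[
-\Lambda\,\Delta w\asymp w(w-w^*)/I^0 .
\]
Thus $w$ decreases and stays above $w^*$. From $w^2\le2w(w-w^*)+(w^*)^2$ we get $\Delta\log I^0\le C(|\Delta w|+\nu^4)$. Hence $I^0\asymp1$ for $n\le2n_0$.

In the clock $t_n=\sum_{n_0\le k<n}w_k/\Lambda$, it follows that $w-w^*\le Ce^{-t/C}$. Let $n_1$ be the first time with $t_n\ge(\log n_0)^2$. Since $w\ge\nu/C$, we have $n_1-n_0=\tilde O(\nu^{-3})=o(n_0)$. Moreover $w_{n_1}=w^*+o(\nu)$, and for each fixed $\vartheta>0$,
\begin{equation}\label{eq:integrable}
\sum_{n_0\le n<n_1}w_n^\vartheta\,\Delta t_n=O(1).
\end{equation}

\paragraph{Step 2: tracking the reference path.}
Let $y=x-x^0$, $y'=I-I^0\one$, and
\[
Z=w^{-2\vartheta}|y|^2+|y'|^2,
\]
where $\vartheta\in(0,1/3)$ is chosen below. At time $n_0$, Chebyshev's inequality gives $I_i=c+O_P(\nu)$ and $s_{n_0,i}=O_P(\Lambda^{-1/2})=O_P(\nu)$. With probability tending to one, $m_{n_0}-q\one$ and all $\bar\eps_n$ with $n\ge n_0$ are $\tilde O(\nu^2)$. Hence $Z_{n_0}=O_P(\nu^2)$.

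Stop at $n_1$, or earlier if one of these $\tilde O(\nu^2)$ bounds fails or $Z>\nu^2\log n_0$. Before stopping, $|y|=o(w)$ and $y'=o(1)$. Also $|\Delta m|\le Cw/n_0$, so $m=q\one+\tilde O(\nu^2)$ and $b_i=D/(q+2x_i)+\tilde O(\nu^2)$. The estimates thus stay within $o(1)$ of the segment joining the two lines in the statement. By convexity of $\Theta_i$, all these times are regular.

Since $\nu_n^2=\nu^2+\tilde O(\nu^3)$, equations \eqref{eq:basic} and \eqref{eq:drift} give
\[
\Lambda\,\E_n\Delta x=F(x,I)+\tilde O(w\nu^2),\qquad\Lambda\,\E_n\Delta I_i=x_i^2+c\nu^2+\tilde O(w\nu^2).
\]
On the segment between $(x^0,I^0\one)$ and $(x,I)$,
\[
\partial_xF=-w\,[K\mathcal M+o(1)+O(w)],\qquad\partial_IF=O(w^2),\qquad K=\frac{q^2\gamma}{2DI^0(N-1)}\asymp1 .
\]
Therefore
\begin{align*}
\E_n\Delta y&=\Delta t\,\big[-(K\mathcal M+o(1))y+O(w|y|+w|y'|)+\tilde O(\nu^2)\big],\\
\E_n\Delta y'&=\Delta t\,\big[O(|y|)+\tilde O(\nu^2)\big],\\
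|\Delta y|^2+|\Delta y'|^2&\le Cw^2/\Lambda^2\le Cw\nu^2\Delta t .
\end{align*}
The weight $w^{-2\vartheta}$ grows by a factor of at most $1+C\vartheta\Delta t$ per period. Choose $\vartheta$ so small that the contraction $-K\mathcal M$ absorbs this growth. The other terms quadratic in $(y,y')$ contribute at most $Cw^\vartheta Z\Delta t$ to $\E_n\Delta Z$. The $\tilde O(\nu^2)$ errors contribute at most $Cw^\vartheta\nu\sqrt Z\,\Delta t$. The squared increments contribute at most $Cw^{1-2\vartheta}\nu^2\Delta t$. Together,
\[
\E_n\Delta Z\le Cw^\vartheta(Z+\nu^2)\,\Delta t .
\]
Thus $(Z_n+\nu^2)\exp(-C\sum_{n_0\le k<n}w_k^\vartheta\Delta t_k)$, stopped as above, is a nonnegative supermartingale. By \eqref{eq:integrable} and the maximal inequality, $\sup_nZ_n=O_P(\nu^2)$.

With probability tending to one, the process therefore reaches $n_1$ without stopping. It then has $x_{n_1}=-w^*\one+o(\nu)$, and \eqref{eq:entry} follows. \qed

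\subsection{Proof of Theorem~\ref{thm:ceiling}}\label{pf:ceiling}
Work on the event that the market settles at a point $q$ with all $a_i>1$ and $\mu([N])<2$, and that either $q$ is not resonant or $|p_n-q|=O(n^{-1/4})$. We show that this event is null. Constants may depend on the path.

\paragraph{Step 1: $u_n$ is bounded and $I_{n,i}\asymp1$.}
If $|p_n-q|=O(n^{-1/4})$, this is immediate from the definitions and \eqref{eq:as}. Suppose instead that $q$ is not resonant. We need two lemmas.

\begin{lemma}[No bounded entire solutions]\label{lem:liouville}
For any nonempty $P\subseteq[N]$ and $K_i>0$, the system
\begin{equation}\label{eq:LV}
\dot X_i=K_iX_i\Big(\sum_{j\in P}X_j-a_iX_i\Big),\qquad i\in P,
\end{equation}
has no nonzero solution that is bounded on $\mathbb R$.
\end{lemma}
\begin{proof}
Signs are preserved. Let $P_+$ and $P_-$ index the positive and negative coordinates, and let $U_\pm=\sum_{P_\pm}|X_i|$. Note that $\mu(P_+)+\mu(P_-)<2$, and that $-X(-t)$ is also a solution. So we may assume that $P_-\ne\emptyset$, and that either $\mu(P_-)<1$ or $P_+=\emptyset$. The function $Z=\sum_{P_-}\log|X_i|/(a_iK_i)$ satisfies
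\[
\dot Z=(1-\mu(P_-))\,U_-+\mu(P_-)\,U_+ .
\]
Since $\mu(P_-)\ne1$, this derivative has constant sign and $|\dot Z|\ge U_-/C$. In the time direction in which $Z$ increases, $U_-$ is bounded away from zero. Hence $Z\to+\infty$ in that direction, and $X$ is unbounded.
\end{proof}

\begin{lemma}[Peaks require forcing]\label{lem:peak}
Fix a nonempty $P\subseteq[N]$ and $C_0>1$, and put $\phi_k=|x_{k,P^c}|+|v_k|+\nu_k$. There are $T,\delta>0$ such that the following holds for all large $n$. Let $\omega=|x_{n,P}|>0$, let $J>0$, and let $W=\{k:|k-n|\le TJ/\omega\}$. If
\[
J/C_0\le J_{k,i}\le C_0J\quad\text{and}\quad|x_{k,P}|\le2\omega\qquad\text{for all }k\in W,\ i\in P,
\]
then $\sum_{k\in W}\phi_k^2\ge\delta J\omega$.
\end{lemma}
\begin{proof}
The numbers $J\kappa_{k,i}\gamma_i/(N-1)$ lie in a fixed compact subset of $(0,\infty)$. By Lemma~\ref{lem:liouville} and compactness, there is a $T$ such that no solution of \eqref{eq:LV} with coefficients in this set has $|X(0)|=1$ and $|X|\le2$ on $[-T,T]$.

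Suppose that $\sum_W\phi_k^2=o(J\omega)$ along a sequence of such windows with $n\to\infty$. On the left half of $W$ we have $\phi_k\ge\nu_n+J/(Cn)$. So $\nu_n=o(\omega)$ and $J/\omega=o(n)$. By \eqref{eq:as}, also $J\omega\ge n^{1/4}$ eventually. For $i\in P$, the variance $J_{k,i}$ changes by $O(J\omega)=o(J)$ on $W$. Along a subsequence, $J\kappa_{k,i}\gamma_i/(N-1)$ therefore converges uniformly on $W$ to a constant $K_i$.

Set $X=x_{k,P}/\omega$ at time $(k-n)\omega/J$. By \eqref{eq:as}, $|\bar\eps_k|+1/J_{k,i}=O(\nu_k)$. So \eqref{eq:drift} becomes
\[
\E_k\Delta X_i=\frac\omega J\Big[K_iX_i\Big(\sum_{j\in P}X_j-a_iX_i\Big)+o(1)+O\Big(\frac{\phi_k}\omega+\frac{\phi_k^2}{\omega^2}\Big)\Big].
\]
By Cauchy--Schwarz, the error terms sum to $o(1)$ over $W$. By Lemma~\ref{lem:mart}(a), the partial sums of the martingale part are $O((J\omega)^{-1/2}\log n)=o(1)$. By Gronwall's inequality, a subsequence of the paths $X$ converges to a solution of \eqref{eq:LV} of the excluded kind.
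\end{proof}

We now show that $\bar J_n\triangleq\sum_iJ_{n,i}=O(\sqrt n)$. Otherwise, take times $n'\to\infty$ along which $J\triangleq\bar J_{n'}$ satisfies $J/\sqrt{n'}\to\infty$. For $l=0,\dots,N$, let $k_l$ be the first time with $\bar J\ge2^{-l}J$. Increments are bounded, so $\bar J_{k_l}\sim2^{-l}J$. Pass to a subsequence along which all ratios $J_{k_l,i}/J$ converge.

The sets of sellers with a positive limiting ratio form $N+1$ nested nonempty subsets of $[N]$. Two consecutive ones coincide. Call this set $P$, and let $\mathcal I$ be the interval between the two corresponding times. On $\mathcal I$ we have $J_{k,i}\asymp J$ for $i\in P$, and $J_{k,i}=o(J)$ for $i\notin P$. Also $\sum_{\mathcal I}\nu_k^2=o(J)$. Because $\bar J_k=o(k)$, we have $\sum_{\mathcal I}|v_k|^2\le CJ^2/\min\mathcal I=o(J)$. So \eqref{eq:basic} gives
\begin{equation}\label{eq:mass}
\sum_{k\in\mathcal I}|x_{k,P}|^2\asymp J,\qquad\sum_{k\in\mathcal I}\phi_k^2=o(J).
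\end{equation}

Repeat the following operation until no time with $x_{k,P}\ne0$ remains in $\mathcal I$. Select a remaining time $n$ with the largest value $\omega=|x_{n,P}|$, and delete all remaining $k$ with $|k-n|\,|x_{k,P}|\le4TJ$. The deleted times contribute at most
\[
\sum_k\min\{\omega,\,4TJ/|k-n|\}^2\le CJ\omega
\]
to the first sum in \eqref{eq:mass}.

A selected time $n$ lies more than $4TJ/\omega$ from every earlier selection. So the windows $W$ of the selected times are disjoint. Moreover $|x_{k,P}|\le2\omega$ on $W\cap\mathcal I$. Indeed, a time $k$ violating this bound was deleted by an earlier selection within distance $2TJ/\omega$ of $k$, hence within $3TJ/\omega$ of $n$.

At most two windows extend outside $\mathcal I$, and they have $J\omega=o(J)$. Applying Lemma~\ref{lem:peak} to the others gives $\sum_{\mathcal I}|x_{k,P}|^2\le C\sum_{\mathcal I}\phi_k^2+o(J)$. This contradicts \eqref{eq:mass}. Hence $I_{n,i}\asymp1$.

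Finally, suppose that $u_n$ is unbounded. Since $x_k\to0$, for each $t$ some late time $n$ maximizes $\min\{k,t\}^{1/4}|x_k|$ over all late $k$. As $t\to\infty$, we have $n\to\infty$, and $\omega=|x_n|$ satisfies $\omega/\nu_n\to\infty$. Also $|x_k|\le2\omega$ for $k\ge n/16$. Apply Lemma~\ref{lem:peak} with $P=[N]$ and $J=\sqrt n$. The window has length $o(n)$, so $\sum_W\phi_k^2\le C\nu_n^2J/\omega=o(J\omega)$. This contradiction completes Step 1.

\paragraph{Step 2: $u_n$ converges.}
Here $\tau_n\asymp n^{-3/4}$, and the error inside the bracket of \eqref{eq:u} is $O(n^{-1/5})$. Over $O(n^{3/4})$ periods, the martingale part of $u$ is $O(n^{-1/8}\log n)$ by Lemma~\ref{lem:mart}(a). So Lemma~\ref{lem:ode} applies to $(u_n,I_n)$ with the vector field
\[
\dot u_i=K_i\big(u_iU-a_iu_i^2-\sigma_i\big),\qquad\dot I=0,\qquad K_i=\frac{\chi_i\gamma_i}{(N-1)I_i},
\]
where $\chi_i=\lim_n\chi_{n,i}$. Let $L$ be the limit set.

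Since $\dot u_i<0$ when $u_i=0$, the flow maps $L\cap\{u_i\le0\}$ into $L\cap\{u_i<0\}$. By Lemma~\ref{lem:ode}(a), each $u_i$ has a constant nonzero sign on $L$. If $u_i>0>u_j$, then
\[
\frac d{dt}\left(\frac{\log u_i}{K_i}-\frac{\log|u_j|}{K_j}\right)=-\Big(a_iu_i+\frac{\sigma_i}{u_i}\Big)+\Big(a_ju_j+\frac{\sigma_j}{u_j}\Big)\le-2\sqrt{a_i\sigma_i}.
\]
This is impossible on a compact invariant set. So all coordinates share one sign $\varsigma\in\{\pm1\}$. By \eqref{eq:Phi}, $\varsigma\Phi$ then increases strictly along nonconstant orbits in $L$.

The field $f$ has finitely many zeros. Indeed, at a zero, $2a_iu_i=U\pm\sqrt{U^2-4a_i\sigma_i}$, so
\[
(\mu([N])-2)\,U+\sum_i\pm a_i^{-1}\sqrt{U^2-4a_i\sigma_i}=0 .
\]
The product of the left side over all sign choices is a polynomial in $U$. It is not identically zero, because for small real $U\ne0$ each factor has real part $(\mu([N])-2)U\ne0$.

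By Lemma~\ref{lem:ode}(b) and connectedness of $L$, $u_n$ converges to a zero $u^*$. By \eqref{eq:basic} and Lemma~\ref{lem:mart}(c), $I_{n,i}\to(u_i^*)^2+c_i$.

\paragraph{Step 3: the limit is unstable.}
We claim that $\varsigma\mathcal H$ has a positive eigenvalue, where $\mathcal H$ is the Hessian \eqref{eq:H} at $u^*$. For $\varsigma=1$, this follows from $(u^*)^\top\mathcal Hu^*=2\sum_i\sigma_i>0$.

For $\varsigma=-1$, suppose to the contrary that $\mathcal H\succeq0$. Put
\[
t_i=u_i^*/U>0,\qquad h_i=1/t_i-2a_i,\qquad Z_i=1/a_i-2t_i .
\]
Then $\sum_it_i=1$, the numbers $h_i$ and $Z_i$ have the same sign, and $\sum_iZ_i=\mu([N])-2<0$. Say $Z_1<0$. Testing $\mathcal H$ on the difference of the first and $j$th coordinate vectors gives $h_j\ge-h_1>0$ for every $j>1$.

Since $\det\mathcal H=(1+\sum_i1/h_i)\prod_ih_i\ge0$, we get $1+\sum_i1/h_i\le0$. Using $1/h_i=t_i+2t_i^2/Z_i$, this reads $1+\sum_it_i^2/Z_i\le0$. By Cauchy--Schwarz and $\sum_{j>1}Z_j<|Z_1|$,
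\[
\frac{t_1^2}{|Z_1|}\ \ge\ 1+\sum_{j>1}\frac{t_j^2}{Z_j}\ >\ 1+\frac{(1-t_1)^2}{|Z_1|}.
\]
Thus $2t_1-1>|Z_1|=2t_1-1/a_1$, which contradicts $a_1>1$.

\paragraph{Step 4: noise excludes the limit.}
Let $F(u;s)=\varsigma\nabla\Phi(u;s)$ and $F_n=F(u_n;s(m_n))$. By \eqref{eq:u} and \eqref{eq:Phi},
\[
\E_n\Delta u_n=\tau_n\big[R_nF_n+O(n^{-1/5})\big],
\]
where $R_n$ converges to a positive diagonal matrix $R$. By Lemma~\ref{lem:rec},
\[
\Delta u_i=\kappa_i(u_i+\zeta_{n+1,i})(\eps_{n+1,i}+o(1))+O(1/n).
\]
So $n\,\E_n[\Delta u\,\Delta u^\top]$ converges to a positive diagonal matrix $\Sigma$.

The matrix $\varsigma\mathcal HR$ is similar to $\varsigma R^{1/2}\mathcal HR^{1/2}$. By Step 3, it has a real left eigenvector $\ell$ with eigenvalue $\lambda_0>0$. For $\delta>0$, define
\[
\Psi(u;s)=\big(\ell^\top F(u;s)\big)^2+\delta\varsigma\,\Phi(u;s).
\]
Then $|\nabla\Psi|\le C|F|$ near $u^*$. The derivative $\nabla\Psi^\top R_nF$ is a quadratic form in $F$. Its coefficients converge to those of the positive definite form $2\lambda_0(\ell^\top F)^2+\delta F^\top RF$.

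At the limit point, $\nabla^2\Psi=2\mathcal H\ell\ell^\top\mathcal H+\delta\varsigma\mathcal H$. Since $\mathcal H\ell\ne0$, we have $\mathrm{tr}(\Sigma\nabla^2\Psi)>0$ for small $\delta$. Both positivity properties are open, so we may take $\ell$ and $\delta$ rational. By countability, we may treat $\ell$, $\delta$ and $\varsigma$ as deterministic.

Let $\Psi_n=\Psi(u_n;s(m_n))$. We have $|\Delta m_n|=O(n^{-5/4})$ and $|\Delta u_n|^3=O(n^{-3/2})$. Taylor's formula gives, for some $c'>0$ and all large $n$,
\[
\E_n\Delta\Psi_n\ \ge\ \tau_n\big(c'|F_n|^2-Cn^{-1/5}|F_n|\big)+\frac{2c'}n-O(n^{-5/4})\ \ge\ \frac{c'}n .
\]
The last step uses $\tau_nn^{-2/5}=o(1/n)$.

Set $\Psi_n=0$ where it is undefined, and clip it to $[-M,M]$ for an integer $M$. On our event $\Psi_n$ converges, so for large $M$ the last display still holds at all late times. The clipped process is bounded and its compensator tends to $+\infty$. Its martingale part, which has bounded increments, therefore tends to $-\infty$. By Lemma~\ref{lem:mart}(b), this has probability zero for each $M$. \qed

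\subsection{Proof of Corollary~\ref{cor:duo}}\label{pf:duo}
Let $C_n=\sum_{k\le n}(p_{k,1}-m_{n,1})(p_{k,2}-m_{n,2})$ and $\hat r_{n,i}=C_n/J_{n,i}$. The least-squares formula gives
\[
s_{n,i}=\gamma_i\hat r_{n,i}+\frac1{J_{n,i}}\sum_{k<n}\frac k{k+1}(p_{k+1,i}-m_{k,i})(\eps_{k+1,i}-\bar\eps_{k,i}).
\]
Apply Lemma~\ref{lem:mart}(a) to the terms in $\eps$, and Cauchy--Schwarz with \eqref{eq:as} to the terms in $\bar\eps$. This shows that $s_{n,i}=\gamma_i\hat r_{n,i}+O(n^{-1/4}\log^2n)$. If the market settles at $q$, then $\hat r_{n,i}\to r_i\triangleq r_i(q)$. Since $\hat r_{n,1}\hat r_{n,2}$ is a squared correlation, $r_1r_2\in[0,1]$.

Suppose that $q\not\le\pNE$. By \eqref{eq:qs} some conduct is positive, say $r_1>0$. If $0<r_1r_2<1$, then $q$ is not resonant and \eqref{eq:ceiling} fails. Theorem~\ref{thm:ceiling} excludes this case.

It remains to exclude $r_1r_2\in\{0,1\}$ when $J_{n,1}+J_{n,2}=o(n^{2/3})$. In that case $\sum_{n\le k<2n}|p_{k+1}-m_k|^2=o(n^{2/3})$. Cauchy--Schwarz on dyadic blocks gives $m_n-q=o(n^{-1/6})$. Also $g_k-m_k=o(k^{-1/6})$ along a subsequence. Along it, $\hat r_{k,i}-r_i=o(k^{-1/6})$ for both sellers. Because $r_2(1-r_1r_2)=0$,
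\[
\hat r_{k,1}\,\frac{Y_k}{J_{k,2}}=\hat r_{k,2}(1-\hat r_{k,1}\hat r_{k,2})=o(k^{-1/6}),\qquad Y_k\triangleq J_{k,1}-\frac{C_k^2}{J_{k,2}} .
\]
Thus $Y_k=o(\sqrt k)$ along the subsequence.

But $Y_k$ is the residual sum of squares from regressing $p_1$ on $(1,p_2)$. For large $k$, its increment is at least half the squared prediction error of that regression. This error is $z_{k+1,1}$ plus a term independent of it. Hence $\E_k\min\{\Delta Y_k,1\}\ge\nu_k^2/C$, and Lemma~\ref{lem:mart}(c) gives $Y_k\ge\sqrt k/C$ eventually. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:slow}}\label{pf:slow}
For part (i), drop the index $i$, and let $\E_n$ also condition on the rivals' prices in period $n+1$. Work on the event that the seller settles and $s_n\to s\ne0$. We derive a contradiction. This suffices, because $s_n\to0$ implies $g_n-\BR_i(m_n)\to0$.

We have $x,v\to0$ and $n\kappa\to\infty$. By \eqref{eq:as}, $\kappa=n^{-1+o(1)}$. Write $A_n\simeq B_n$ if $\sum_n(A_n-B_n)$ converges. Terms of size $n^{-2+o(1)}$ are $\simeq0$. By Lemma~\ref{lem:mart}(b), so are martingale differences with predictable bounds $n^{-1+o(1)}$.

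Put $\hat e=\E_ne$ and $\hat d=\E_nd\ge\underline D$. Then $\E_n[\xi e]=x\hat e-s_nc\nu_n^2$ and $\E_n[\xi d]=x\hat d+\beta c\nu_n^2$. So \eqref{eq:dx} gives
\begin{equation}\label{eq:slowdrift}
\E_n\Delta x=\kappa\big[x(\hat e+O(v))-c\nu_n^2(s+o(1))\big].
\end{equation}

\paragraph{Step 1: the sign of $x$ freezes.}
Let $y_n=\mathrm{sgn}(s)\,x_n/\nu_n^2$. Its increments tend to zero and its martingale part converges. Since $\hat e$ is bounded, there is a $\delta>0$ such that, for large $n$,
\[
|y_n|\le3\delta\quad\Longrightarrow\quad\E_n\Delta y_n\le-\kappa/C+O(1/n)\le-1/n .
\]
So $y_n$ cannot remain in $[-3\delta,3\delta]$ forever, and at late times it cannot rise by $\delta$ within that interval. Consequently, either $y_n\ge\delta$ eventually or $y_n\le-\delta$ eventually. All sums below start after this time.

\paragraph{Step 2: $x$ is small on average.}
Let $Q_n=1+\sum_{k\le n}\nu_k^2/k$. By \eqref{eq:basic},
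\[
\Delta\pi\simeq\frac{x\hat d+\beta c\nu_n^2}{n\bar d},\qquad\Delta m\simeq\frac{x-v}n .
\]
Both $\pi$ and $m$ are bounded, and $x$ has constant sign. Therefore
\begin{equation}\label{eq:small}
\sum_{k\le n}\frac{|x_k|+v_k}k\le CQ_n .
\end{equation}

\paragraph{Step 3: $x$ cannot be that small.}
Let $L_n=\log|x_n|$. By Step 1, $|L_n|\le C\log\log n$ and $|\Delta L_n|\le n^{-1+o(1)}$. Since $2bv\kappa=1/n$, equation \eqref{eq:slowdrift} gives
\begin{equation}\label{eq:log}
2bv\,\Delta L_n\simeq\frac1n\left[\hat e+O(v)-c(s+o(1))\frac{\nu_n^2}{x}\right].
\end{equation}
By \eqref{eq:e},
\[
\hat e=(n+1)\sum_j\gamma_{ij}\Delta m_{n,j}-s_n(x-v)-\bar\eps_n .
\]
After division by $n$, the first term telescopes up to a summable error. So \eqref{eq:small} gives $\sum_{k\le n}\hat e_k/k=O(Q_n)$.

Next, Lemma~\ref{lem:rec} and $v=m-\pi$ give $|\Delta(bv)|\le C/n$ and $|\E_n\Delta(bv)|\le C(|x|+v+\nu_n^2)/n$. Hence $L_{n+1}\Delta(bv)\simeq L_n\E_n\Delta(bv)$. Summation by parts and \eqref{eq:small} now bound the partial sums of the left side of \eqref{eq:log} by $CQ_n\log\log n$. Since $s\ne0$ and $x$ has constant sign,
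\[
\sum_{k\le n}\frac{\nu_k^2}{k|x_k|}\le CQ_n\log\log n .
\]
Combining this with \eqref{eq:small} by Cauchy--Schwarz,
\[
\sum_{k\le n}\frac{\nu_k}k\le CQ_n\sqrt{\log\log n}.
\]
If $\lambda=2$, the left side is of order $\log\log n$ while $Q_n$ is bounded. If $\lambda<2$, it is of order $(\log n)^{1-\lambda/2}$ while $Q_n\le C(\log n)^{\max\{1-\lambda,0\}}\log\log n$. Both cases are impossible, which proves (i).

\paragraph{Part (ii).}
The first claim follows from (i). For the second, write $p_k=\pNE+y_k+z_k$, so that $y_k=0$ during the warm-up. Consider the martingales with increments
\[
z_{k,i},\qquad\eps_{k,i},\qquad p_{k,i}\eps_{k,i},\qquad y_{k,i}z_{k,j},\qquad z_{k,i}z_{k,j}-\E z_{k,i}z_{k,j}.
\]
By Azuma's inequality, with probability tending to one they are all bounded by $n^{0.55}$ at every $n\ge n_0$. On this event we show by induction that $\|y_k\|_\infty\le k^{-1/3}$.

Suppose that this holds for $k\le n$. Then $\|m_n-\pNE\|_\infty\le(3/2+o(1))n^{-1/3}$ and $J_{n,i}\ge n^{0.95}$. The centered cross-products of $p_i$ with $p_j$, $j\ne i$, and with $\eps_i$ are $O(n^{0.55})$. Hence $s_n=O(n^{-0.4})$, the projections are inactive, and $g_n=\BR(m_n)+O(n^{-0.4})$. The map $\BR$ is $\frac12$-Lipschitz in the maximum norm, so $\|y_{n+1}\|_\infty\le(3/4+o(1))n^{-1/3}$. This closes the induction and shows that the market settles at $\pNE$. \qed

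\subsection{Technical Lemmas}\label{app:tech}
When a predictable bound holds only at late times on some event, we apply the next lemma after multiplying the increments by the indicator of that bound.

\begin{lemma}[Martingale facts]\label{lem:mart}
Let $M_k$ be martingale differences with predictable bounds $|M_k|\le B_k\le C$. The following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item For all large $n$ and all $t\le n$, $\ \big|\sum_{k=t}^nM_k\big|\le(\log n)\big(n^{-4}+\sum_{k=t}^nB_k^2\big)^{1/2}$.
\item The series $\sum_kM_k$ converges if $\sum_kB_k^2<\infty$, and it never tends to $\pm\infty$.
\item If $Y_k\in[0,C]$ are adapted and $\sum_k\E_{k-1}Y_k=\infty$, then $\sum_{k\le n}Y_k\sim\sum_{k\le n}\E_{k-1}Y_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Azuma--Hoeffding inequality,
\[
\mathbb P\Big(\Big|\sum_{k=t}^nM_k\Big|>\sqrt{V/2}\,\log n,\ \ \sum_{k=t}^nB_k^2\le V\Big)\le2e^{-(\log n)^2/4}.
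\]
Take a union bound over $t\le n$ and over the $O(\log n)$ relevant dyadic values $V\ge n^{-4}$. The Borel--Cantelli lemma then gives (a). Part (b) is in \citet[Chapter~4]{durrett}, and part (c) is due to \citet{df}.
\end{proof}

\begin{lemma}[Limit sets; {\citealp[Sections~4--6]{benaim}}]\label{lem:ode}
Let $Y_n$ be a bounded sequence with $\Delta Y_n=\tau_n(F(Y_n)+W_n)$, where $F$ is Lipschitz near the closure of the sequence, $\tau_n\to0$ and $\sum_n\tau_n=\infty$. Suppose that, for every $T$,
\[
\sup\Big\{\Big|\sum_{k=n}^t\tau_kW_k\Big|:\ \sum_{k=n}^t\tau_k\le T\Big\}\longrightarrow0\qquad\text{as }n\to\infty .
\]
Then the limit set $L$ of $(Y_n)$ is compact, connected, and invariant under the flow of $F$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $O\subseteq L$ is nonempty and relatively open, and the flow at some positive time maps $\overline O$ into $O$, then $O=L$;
\item if a continuous function on $L$ increases strictly along nonconstant orbits and takes finitely many values at equilibria, then $L$ consists of equilibria.
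\end{enumerate}
\end{lemma}

\end{document}
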